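\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\tot}{\mathbf{t}}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\restr}{\mathord{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity and biinterpretability of the Ziegler degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

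\begin{abstract}
The Ziegler degrees compare the word problems of finitely generated groups.
Downey, Lempp and Scott showed that their first-order theory is computably
isomorphic to true second-order arithmetic. We prove that the partial order
itself is biinterpretable, without parameters, with the standard model of
second-order arithmetic. Thus it is rigid, and a relation on it is definable
exactly when it is definable in second-order arithmetic. The same formulas
work in every cone of every jump ideal, and no two of these structures are
isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Which finitely generated groups must an existentially closed group contain,
once it contains a given one? Ziegler~\cite{Zi80} answered this question in
terms of a reducibility between word problems, now written~$\leq_Z$. It
treats membership and non-membership differently. In a reduction of~$A$
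to~$B$, a number is shown to lie in~$A$ by finitely many positive facts
about~$B$. To show that it lies outside~$A$, one may use in addition at most
one negative fact. We recall the definition in Section~\ref{sec:notation},
and we write~$\cD_Z$ for the resulting partial order of degrees.

Jacobsen-Grocott, Lempp and Scott~\cite{JLS} realized every finite
distributive lattice as an initial segment of~$\cD_Z$ and concluded that its
theory is undecidable. Downey, Lempp and Scott~\cite{DLS} then proved that
this theory is computably isomorphic to true second-order arithmetic, as
Simpson~\cite{Si77} had done for the Turing degrees. They state their result
as a biinterpretability of \emph{theories}: sentences can be translated in
both directions. A result of this kind does not determine the definable
relations or the automorphisms. For example, it also holds for the many-one
degrees~\cite{NS80a}, which have $2^{2^{\aleph_0}}$ automorphisms (a result
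of Shore; see~\cite{KH26}).

Biinterpretability of the \emph{structures} asks for more: the relation
between a degree and the codes for its members must be definable. Slaman and
Woodin~\cite{SW05} conjectured this for the Turing degrees and proved it
equivalent to their rigidity. Rigidity was recently established by
OpenAI~\cite{OAI} (see also Marks~\cite{Ma26}), using the theorem
of~\cite{SW05} that every automorphism of the Turing degrees is induced by an
arithmetical function. Kjos-Hanssen~\cite{KH26} adapted the argument to those
automorphisms of the truth-table degrees which are induced by Baire
measurable functions. For~$\cD_Z$ we know of no earlier representation
theorem for automorphisms, and no earlier definition of the copy of the
Turing degrees inside it.
\smallskip

In this paper, we prove full biinterpretability for the Ziegler degrees, and
for all cones of jump ideals at the same time. An ideal~$\cI$ of~$\cD_Z$ is a
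\emph{jump ideal} if $\cM_\cI=\{X\subseteq\omega\mid \deg(X)\in\cI\}$ is
closed under Turing reducibility and the Turing jump. Examples are~$\cD_Z$
itself and the degrees of the arithmetical or hyperarithmetical sets. For
$\dg a\in\cI$, let
\[
\cI(\geq\dg a)=\{\dg x\in\cI\mid \dg x\geq\dg a\}
\quad\text{and}\quad
\cN(\cI,\dg a)=(\omega,\cM_\cI;+,\times,\in,\dg a),
\]
where in the second structure~$\dg a$ is a predicate on sets. We prove two
structural theorems.

\begin{theorem}\label{thm:coding}
For each $r\geq1$ there is a formula which defines, as its parameters vary,
every countable $r$-ary relation on~$\cD_Z$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
Let $\cI$ and~$\cJ$ be jump ideals, $\dg a\in\cI$ and $\dg b\in\cJ$. If
$\rho\colon\cI(\geq\dg a)\to\cJ(\geq\dg b)$ is an order isomorphism, then
$\cI=\cJ$, $\dg a=\dg b$, and~$\rho$ is the identity. In particular, $\cD_Z$
is rigid.
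\end{theorem}

Local versions of these two theorems yield our main result.

\begin{theorem}[Main Theorem]\label{thm:main}
The partial order~$\cD_Z$ is biinterpretable without parameters with the
standard model of second-order arithmetic. In this biinterpretation, the
relation ``the tuple~$\bar{\dg p}$ codes a set of degree~$\dg x$'' is
definable in~$\cD_Z$ without parameters.

More generally, the same holds for $\cI(\geq\dg a)$ and $\cN(\cI,\dg a)$, for
every jump ideal~$\cI$ and every $\dg a\in\cI$, by formulas which do not
depend on~$\cI$ or~$\dg a$.
\end{theorem}

This implies the main theorem of~\cite{DLS}, and it describes definability
completely.

\begin{cor}\label{cor:def}
\leavevmode
\begin{enumerate}
\item A relation on~$\cD_Z$ is definable without parameters iff the
corresponding relation on sets is definable without parameters in
second-order arithmetic. In particular, the total degrees, the c.e.\ degrees,
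Turing reducibility and enumeration reducibility are definable in~$\cD_Z$.
\item The cones $\cD_Z(\geq\dg a)$ and $\cD_Z(\geq\dg b)$ are elementarily
equivalent iff $\cN(\cD_Z,\dg a)$ and $\cN(\cD_Z,\dg b)$ are. There is a
sentence which holds in $\cD_Z(\geq\dg a)$ iff $\dg a=\dg 0$.
\end{enumerate}
\end{cor}

Some closure assumption on the ideals is necessary. By~\cite{JLS}, the
four-element Boolean algebra occurs as an ideal of~$\cD_Z$, and it is not
rigid.

In Section~\ref{sec:main}, we state the local theorems and deduce the Main
Theorem, borrowing the idea of an extendable assignment from~\cite{SW05}.
Section~\ref{sec:coding} proves Theorem~\ref{thm:coding}, whose analogues for
the Turing and enumeration degrees are due to Slaman and
Woodin~\cite{SW86,SW97}. Section~\ref{sec:rigid} proves
Theorem~\ref{thm:rigid}. There we use the central idea of~\cite{OAI}: compose
two locally uniform reductions to move a generic point, iterate, and read off
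one bit of its image. We replace the representation theorem by a direct
argument which needs only finitely many jumps, and we arrange the decoding to
use only positive information. This handles the total degrees. The remaining
degrees need a separate argument, based on the restriction to one negative
fact. Apart from the basic properties of~$\leq_Z$ and of Cohen forcing
recalled in Section~\ref{sec:notation}, the proofs are self-contained.

\section{Notation}\label{sec:notation}

\subsection{Ziegler reducibility}

\begin{defn}
An \emph{axiom} is a triple $(m,D,E)$, where $m\in\omega$, the sets
$D,E\subseteq\omega$ are finite, and $|E|\leq1$. It \emph{applies to}~$B$ if
$D\subseteq B$ and $E\cap B=\emptyset$. For a c.e.\ set~$\Psi$ of axioms,
$\Psi[B]$ is the set of all~$m$ such that some $(m,D,E)\in\Psi$ applies
to~$B$. An \emph{enumeration operator} is a c.e.\ set of axioms which all
have $E=\emptyset$.

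We write $A\leq_eB$ if $A=\Phi[B]$ for an enumeration operator~$\Phi$. If
moreover $\overline A=\Psi[B]$ for a c.e.\ set~$\Psi$ of axioms, we write
$A\leq_ZB$ and $A=(\Phi,\Psi)[B]$.
\end{defn}

The relation $\leq_Z$ is a $\Sigma^0_3$ preorder. It is implied by~$\leq_m$,
it implies both $\leq_e$ and~$\leq_T$, and $\oplus$ induces the join
of~$\cD_Z$ (see \cite[Section~2]{DLS}). Throughout, $\deg$ is the Ziegler
degree and $C^{(n)}$ is the $n$th Turing jump of~$C$. In inequalities between
degrees, we sometimes let a set stand for its degree.

A set~$T$, and its degree, are \emph{total} if $\overline T\leq_eT$. We put
$\tot(C)=\deg(C\oplus\overline C)$. Functions are identified with their
graphs, which are total. Note that the characteristic function~$\chi_X$ has
degree $\tot(X)$, which in general differs from $\deg(X)$.

\begin{lemma}\label{lem:basic}
Let $T$ be total.
\begin{enumerate}
\item $X\leq_ZT$ iff $X\leq_TT$; and $T\leq_ZX$ iff $T\leq_eX$.
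\item If $h\colon\omega\to\omega$ is computable in~$T$, then
$h^{-1}(X)\leq_ZX\oplus T$. Hence $X\oplus f\equiv_Zf^{-1}(X)\oplus f$ for
every surjection $f\colon\omega\to\omega$.
\item $X\cap Y\leq_ZX\oplus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every set c.e.\ in~$T$ is enumeration reducible to $T\oplus\overline T$ and
so to~$T$. This gives the first part of~(1). For the second, $T\leq_eX$
implies $\overline T\leq_eX$. In~(2), the value $h(m)$ is obtained from
positive facts about~$T$, after which one query to~$X$ is needed. The last
assertion of~(2) follows by applying this to~$f$ and to a right inverse
of~$f$. In~(3), non-membership is witnessed by a single negative fact.
\end{proof}

A negative query $\str{i,v}\notin f$ to a function can be replaced by the
positive queries $\str{i,v'}\in f$, using one axiom for each $v'\neq v$. So
in a reduction to $Y\oplus f$, we may take the axioms to have the form
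$(m,D,E,p)$ with~$p$ a finite partial function. Such an axiom applies if
$(m,D,E)$ applies to~$Y$ and $p\subset f$.

A \emph{segment} is a set $\cI(\geq\dg a)$, where~$\cI$ is any ideal and
$\dg a\in\cI$. Every interval $[\dg a,\dg u]$ is a segment. Joins in a
segment are those of~$\cD_Z$, so isomorphisms between segments preserve them.
An $r$-ary relation on degrees is \emph{presented by}~$C$ if it is empty or
equals $\{(\deg(X^1_n),\dots,\deg(X^r_n))\mid n\in\omega\}$ for uniformly
$C$-computable sets~$X^j_n$.

\begin{lemma}\label{lem:present}
Let $\dg a\leq\dg u=\deg(V)$. There are uniformly $V'''$-computable sets
$V_0,V_1,\dots$ whose degrees are exactly the members of $[\dg a,\dg u]$,
with the following property. A relation defined in $[\dg a,\dg u]$, with
parameters, by a prenex formula with $n$ quantifiers is computable in
$V^{(3+n)}$ as a relation on the indices of this list.
\end{lemma}

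\begin{proof}
As $\leq_Z$ is $\Sigma^0_3$, the oracle $V'''$ decides which Turing programs
compute from~$V$ a set with degree in $[\dg a,\dg u]$, and it decides the
ordering among these sets. Each quantifier costs one more jump.
\end{proof}

\subsection{Generic points}

A \emph{space} is a product $\prod_i\Omega_i$ of uniformly computable sets,
each with at least two elements, over an infinite computable set of
coordinates. Its points are functions, and a \emph{condition} is a finite
part of a point. A \emph{variant} of~$g$ is a point which differs from~$g$ at
only finitely many coordinates. The point~$g$ is \emph{$n$-generic over}~$C$
if, for every $\Sigma^0_n(C)$ set of conditions, some $p\subset g$ belongs to
the set or has no extension in it. Equivalently, $g$ is $1$-generic over
$C^{(n-1)}$. We use the following standard facts. See~\cite{Jo80} for forcing
in~$2^\omega$; the proofs are the same in any space.

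\begin{fact}\label{fact:gen}
Let $n\geq1$.
\begin{enumerate}
\item Some $n$-generic point over~$C$ is computable in $C^{(n)}$, and none is
computable in $C^{(n-1)}$.
\item If $g$ is $n$-generic over~$C$, then so are its variants, its
restrictions to infinite computable sets of coordinates, and the point
$i\mapsto\pi_i(g(i))$ for any uniformly $C$-computable surjections~$\pi_i$
onto the factors of another space.
\item If $(g_i)_{i\in\omega}\in(\omega^\omega)^\omega$ is $1$-generic
over~$C$, then each~$g_i$ is onto and is not computable in
$C\oplus\bigoplus_{j\neq i}g_j$.
\item For a $\Sigma^0_n(C)$ formula $\varphi(g,m)$, the relation ``$p$ forces
$\varphi(g,m)$'' is $\Sigma^0_n(C)$. An $n$-generic point~$g$ over~$C$
satisfies $\varphi(g,m)$ iff some $p\subset g$ forces it.
\end{enumerate}
\end{fact}

By (2) and~(4), a $\Sigma^0_n(C)$ statement true of an $n$-generic point~$g$
over~$C$ is true of all variants of~$g$ which extend a suitable $p\subset g$.
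We refer to this as \emph{stability}.

A \emph{$\Sigma^0_n(C)$ operator} is a map~$F$ from a space to the subsets
of~$\omega$ such that the relation $m\in F(g)$ is $\Sigma^0_n(C)$. By Post's
theorem, every $Y\leq_T(g\oplus C)^{(n)}$ equals $F(g)$ for some
$\Sigma^0_{n+1}(C)$ operator~$F$.

\begin{lemma}\label{lem:remove}
Let $X,Y\leq_TC$, and let $g$ be $1$-generic over~$C$. If $X\leq_ZY\oplus g$,
then $X\leq_ZY$.
\end{lemma}

\begin{proof}
Let $X=(\Phi,\Psi)[Y\oplus g]$. Call an axiom $(m,D,E,p)$ \emph{false} if
$(m,D,E)$ applies to~$Y$, and either the axiom is in~$\Phi$ and $m\notin X$,
or it is in~$\Psi$ and $m\in X$. The conditions which extend the last entry
of a false axiom form a $\Sigma^0_1(C)$ set containing no part of~$g$. So
some $q\subset g$ has no extension in this set. Keep only those axioms
of~$\Phi$ and~$\Psi$ whose last entry is a condition compatible with~$q$, and
delete this entry. We have kept every axiom which applies to $Y\oplus g$ and
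no false one. The result is therefore a Ziegler reduction of~$X$ to~$Y$.
\end{proof}

\section{\texorpdfstring{The biinterpretability of $\cD_Z$}%
{The biinterpretability of DZ}}\label{sec:main}

We derive the Main Theorem from the following local forms of
Theorems~\ref{thm:coding} and~\ref{thm:rigid}. They are proved in
Sections~\ref{sec:coding} and~\ref{sec:rigid}, respectively.

\begin{theorem}\label{thm:localcoding}
For each $r\geq1$ there is a formula $\varphi_r(x_1,\dots,x_r;\bar p)$ with
the following properties.
\begin{enumerate}
\item Let $\cS$ be a segment with least element~$\dg a$, and let
$\dg u\in\cS$. With parameters from $[\dg a,\dg u]$, the formula~$\varphi_r$
defines the same relation in~$\cS$ as in $[\dg a,\dg u]$.
\item Let $\dg a\leq\tot(C)$, and let $R$ be an $r$-ary relation on
$\cD_Z(\geq\dg a)$ presented by~$C$. Then $\varphi_r$ defines~$R$ in
$[\dg a,\tot(C^{(4)})]$ with suitable parameters.
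\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:localrigid}
There is a number~$N$ with the following property. Let
$\rho\colon\cS\to\cS'$ be an isomorphism between segments. Suppose that the
sets $Z$ and~$C$ satisfy:
\begin{enumerate}
\item $\tot(Z)$ and $\dg u=\tot(Z^{(6)})$ belong to $\cS\cap\cS'$;
\item $C$ computes $Z$ and members of $\rho(\dg u)$ and $\rho^{-1}(\dg u)$;
\item $\tot(C^{(N)})\in\cS\cap\cS'$.
\end{enumerate}
Then $\rho(\dg x)=\dg x$ for every $\dg x\in\cS$ with $\dg x\leq\tot(C)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cS=\cI(\geq\dg a)$ and $\cM=\cM_\cI$. None of the formulas below
depends on~$\cI$ or~$\dg a$. The first part of the theorem is the case
$\cI=\cD_Z$, $\dg a=\dg0$, in which the predicate~$\dg a$ is arithmetical and
can be dropped.

\subsubsection*{Interpreting arithmetic}
Call a relation on~$\cS$ \emph{small} if it is presented by a member
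of~$\cM$. By Theorem~\ref{thm:localcoding} and Lemma~\ref{lem:present}, the
relations defined in~$\cS$ by~$\varphi_r$ are exactly the small $r$-ary
relations. So we may quantify over small relations in the first-order
language of~$\cS$.

A \emph{frame} is a small set, with small graphs of addition and
multiplication, which is a model of Robinson arithmetic and has no proper
small subset containing zero and closed under successor. Frames exist. Indeed,
take $A\in\dg a$ and a sequence $(g_n)\leq_TA'$ which is $1$-generic
over~$A$, and copy the standard model onto the distinct degrees
$\dg a\vee\deg(g_n)$.

Given any frame, let $V\in\cM$ have degree above its parameters. By
Lemma~\ref{lem:present}, a finite jump of~$V$ can follow the successor
function, and so it computes a sequence of representatives of the elements
$0,1,2,\dots$ of the frame. Hence the standard part is small, and the frame
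is standard. These sequences also show that the unique isomorphism between
two frames is small, and that the copy of a set $X\subseteq\omega$ in a frame
is small iff $X\in\cM$. (For the last point, note that deciding which terms
of one sequence of sets are Ziegler equivalent to a term of another is
arithmetical in the two sequences.)

We code a number by a frame with an element, and a set by a frame with a
small subset. Codes in different frames are compared through the isomorphism.
This interprets $(\omega,\cM;+,\times,\in)$ in~$\cS$ without parameters. From
now on, we use variables for numbers and for members of~$\cM$ in formulas
about~$\cS$.

\subsubsection*{Defining the degree of a coded set}
Consider a small function $n\mapsto\dg x_n$ from a frame onto an interval
$[\dg a,\dg w]$, together with a set $\bigoplus_nY_n\in\cM$, such that
\[
\dg x_m\leq\dg x_n\iff Y_m\leq_ZY_n
\]
for all $m,n$, and such that $\{\deg(Y_n)\mid n\in\omega\}$ is an interval
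$[\dg b,\dg w']$ of~$\cD_Z$. These conditions are first-order in~$\cS$, since
$\cM$ is closed downward under~$\leq_Z$. We call the isomorphism
$\lambda\colon\dg x_n\mapsto\deg(Y_n)$ an \emph{assignment}. The relations
$\lambda(\dg x)=\deg(X)$ and $\lambda\subseteq\lambda'$ are definable from
these data. Say that $\lambda$ \emph{reaches} $(\dg v,V)$ if $\dg v\leq\dg w$
and $\tot(V)\leq\dg w'$. Let $\delta(\dg x,X)$ be the following formula:
\begin{quote}
For every $(\dg v_1,V_1)$ there is an assignment~$\lambda_1$ reaching it,
with $\lambda_1(\dg x)=\deg(X)$, such that for every $(\dg v_2,V_2)$ some
assignment $\lambda_2\supseteq\lambda_1$ reaches $(\dg v_2,V_2)$.
\end{quote}
We claim that $\delta(\dg x,X)$ holds iff $\dg x=\deg(X)$.

By Lemma~\ref{lem:present}, the identity on $[\dg a,\dg w]$ is an assignment
for every $\dg w\in\cS$. These assignments witness $\delta(\dg x,X)$ when
$\dg x=\deg(X)$.

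Conversely, assume $\delta(\dg x,X)$. Let $Z$ be the join of~$X$ with a
member of~$\dg x$, let $\dg u=\tot(Z^{(6)})$, and take~$\lambda_1$ for the
pair $(\dg u,Z^{(6)})$. The least elements of its domain and range are
below~$\dg x$ and $\deg(X)$, respectively. So both contain $\tot(Z)$
and~$\dg u$. Choose $C\in\cM$ computing~$Z$ and members of $\lambda_1(\dg u)$
and $\lambda_1^{-1}(\dg u)$. Take $\lambda_2\supseteq\lambda_1$ reaching
$(\tot(C^{(N)}),C^{(N)})$. Then Theorem~\ref{thm:localrigid} applies
to~$\lambda_2$, and $\deg(X)=\lambda_2(\dg x)=\dg x$.

\subsubsection*{The two interpretations are mutually inverse}
The predicate~$\dg a$ is interpreted by~$\delta$, applied to the least
element of~$\cS$. So $\cS$ interprets $\cN(\cI,\dg a)$. In the other
direction, $\cN(\cI,\dg a)$ interprets~$\cS$ as the sets above~$\dg a$
modulo~$\equiv_Z$. The formula~$\delta$ defines in~$\cS$ the isomorphism
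between~$\cS$ and its copy under the composite interpretation.

For the other composite, we must say in $\cN(\cI,\dg a)$ that the degrees of
a given tuple of sets code the number~$n$, or code the set~$X$. It suffices
to express that $\deg(Y)$ is the $n$th element of a given frame. This is
done by quantifying over a finite sequence of sets which represents the
elements $0,\dots,n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:def}]
If $\psi(X_1,\dots,X_r)$ is a degree-invariant formula of second-order
arithmetic, then
$\exists\bar X\,(\psi(\bar X)\wedge\bigwedge_j\delta(\dg x_j,X_j))$ defines
the induced relation in~$\cD_Z$. The converse is clear. The first assertion
of~(2) holds because the interpretations do not depend on~$\dg a$. For the
second, use the sentence saying that the least element is the degree of a
computable set.
\end{proof}

\section{A coding theorem for the Ziegler degrees}\label{sec:coding}

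In this section, we prove Theorem~\ref{thm:localcoding}. Since every
countable relation is presented by some set, Theorem~\ref{thm:coding}
follows.

Following Slaman and Woodin~\cite{SW86}, we first define an antichain as the
set of minimal solutions of a condition with parameters. The construction of
the parameters is a form of Kumabe--Slaman forcing (see~\cite{SS99}).

\begin{lemma}\label{lem:cup}
Let $T_0,T_1,\dots$ be noncomputable total sets, uniformly computable in~$C$.
There are functions $P,Q\leq_TC'''$ such that for every $X\leq_TC$,
\[
Q\leq_ZX\oplus P\iff T_n\leq_ZX\text{ for some }n.
\]
\end{lemma}

\begin{proof}
We build $Q\colon\omega\to\{0,1\}$ and $P\colon2^{<\omega}\to\{0,1,*\}$,
viewing each~$T_n$ also as a path in~$2^\omega$. A \emph{table of
height}~$\ell$ is a function $2^{<\ell}\to\{0,1,*\}$. An extension~$p'$ of a
table~$p$ \emph{avoids} $Y\in2^\omega$ if it takes the value~$*$ at every
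initial segment of~$Y$ where $p'$ is defined and~$p$ is not.

List all pairs $(X_s,\Phi_s)$ such that $\Phi_s$ is an enumeration operator,
$X_s\leq_TC$, and no~$T_n$ is enumeration reducible to~$X_s$. This is a
$\Pi^0_3(C)$ condition on indices, so $C'''$ can produce the list.

\subsubsection*{Construction}
At the start of stage~$s$, we have a table~$p_s$, the values $Q\restr s$, and
a finite set $R_s\subseteq2^\omega$ containing no~$T_n$. Initially these are
all empty. Call an extension~$p$ of~$p_s$ \emph{convergent} if
$\str{s,v}\in\Phi_s[X_s\oplus p]$ for some $v<2$.

\emph{Case 1: Some convergent extension~$p'$ avoids all of $T_0,\dots,T_s$
and all members of~$R_s$.} Fix such a~$p'$ and a corresponding~$v$. Put
$Q(s)=1-v$ and $R_{s+1}=R_s$.

\emph{Case 2: Otherwise.} Let $d=|R_s|+s+1$. Let $\cK$ be the set of all
$(Y_1,\dots,Y_d)\in(2^\omega)^d$ such that no convergent extension avoids
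all of $Y_1,\dots,Y_d$. By the case assumption, $\cK\neq\emptyset$. Its
complement is the union of a family of clopen sets which is enumeration
reducible to~$X_s$. By compactness, the family of all clopen sets disjoint
from~$\cK$ is enumeration reducible to~$X_s$.

Let $U$ be a clopen set meeting~$\cK$, and fix $j$ and~$n$. We claim that
$Y_j\neq T_n$ for some tuple in $U\cap\cK$. Otherwise, a string~$\sigma$
would be an initial segment of~$T_n$ iff
$\{\bar Y\in U\mid\sigma\not\subset Y_j\}$ is disjoint from~$\cK$. This would
give $T_n\leq_eX_s$, contrary to the choice of~$X_s$.

So $U$ has a clopen subset meeting~$\cK$ on which $Y_j\neq T_n$ everywhere,
and $C'$ can find one. Treating all pairs $(j,n)$ in turn, and shrinking the
diameters to zero, $C'$ uniformly computes a tuple in~$\cK$ none of whose
entries is any~$T_n$. Add these entries to~$R_s$ to obtain~$R_{s+1}$. Put
$p'=p_s$ and $Q(s)=0$.

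In either case, choose $\ell$ at least the height of~$p'$ such that none of
the strings $T_0\restr\ell,\dots,T_s\restr\ell$ is an initial segment of a
member of~$R_{s+1}$. Extend~$p'$ to a table~$p_{s+1}$ of height $\ell+1$,
with value $Q(s)$ at these strings and value~$*$ at all other new strings.
Finally, let $P=\bigcup_sp_s$.

\subsubsection*{Verification}
The members of~$R_s$ are given by indices relative to~$C'$, so $C''$ decides
the case distinction from the data of stage~$s$. Hence $P,Q\leq_TC'''$.

Beyond the domain of~$p_n$, the values other than~$*$ which $P$ takes
along~$T_n$ are $Q(n),Q(n+1),\dots$, in this order. So $Q\leq_TT_n\oplus P$.
Since $T_n\oplus P$ is total, $Q\leq_ZT_n\oplus P$.

Now let $X\leq_TC$ be Ziegler above no~$T_n$. By Lemma~\ref{lem:basic}(1),
each pair $(X,\Phi)$ occurs as some $(X_s,\Phi_s)$. In Case~1,
$\Phi[X\oplus P]$ contains $\str{s,1-Q(s)}$. In Case~2, every later table, as
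an extension of~$p_s$, avoids all entries of a tuple in~$\cK$ and so is not
convergent. Then $\Phi[X\oplus P]$ omits $\str{s,Q(s)}$. Thus
$Q\nleq_eX\oplus P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localcoding}]
The formula~$\varphi_r$ has parameters $c,c',p,q,h_1,\dots,h_r$ and says:
\begin{quote}
There is a minimal element~$g$ of $\{x\leq c'\mid q\leq x\vee p\}$ such that,
for each~$j$, the element $x_j$ is the greatest lower bound of $g\vee h_j$
and~$c$.
\end{quote}
If the parameters are below~$\dg u$, so are all the degrees involved. This
gives~(1).

For~(2), if $R$ is empty, let $\dg q=\tot(C')$ and let all other parameters
be~$\dg a$. Otherwise, let the sets~$X^j_n$ present~$R$. Replacing each by
its join with $\{0\}$, we may assume that none is $\emptyset$ or~$\omega$.
Let $(g_n)\in(\omega^\omega)^\omega$ be $1$-generic over~$C$ and computable
in~$C'$. By Fact~\ref{fact:gen}(3), the degrees $\dg g_n=\dg a\vee\deg(g_n)$
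are pairwise incomparable. Apply Lemma~\ref{lem:cup} to the graphs of
the~$g_n$, with $C'$ in place of~$C$, to obtain $P,Q\leq_TC^{(4)}$. Put
\begin{gather*}
\dg c=\tot(C),\qquad \dg c'=\tot(C'),\qquad
\dg p=\dg a\vee\deg(P),\qquad \dg q=\dg a\vee\deg(Q),\\
\dg h_j=\dg a\vee\deg\Bigl(\bigoplus_m g_m^{-1}(X^j_m)\Bigr).
\end{gather*}
The minimal $\dg x\in[\dg a,\dg c']$ with $\dg q\leq\dg x\vee\dg p$ are then
exactly the~$\dg g_n$. It remains to show that $\deg(X^j_n)$ is the greatest
lower bound of $\dg g_n\vee\dg h_j$ and~$\dg c$.

It is a lower bound by Lemma~\ref{lem:basic}, since $g_n$ is onto. Let $g^*$
be the point obtained from $(g_m)$ by keeping~$g_n$ and replacing each
other~$g_m$ by $\chi_{X^j_m}\circ g_m$. By Fact~\ref{fact:gen}(2), $g^*$ is
$1$-generic over~$C$. It computes $g_n$ and, uniformly, the sets
$g_m^{-1}(X^j_m)$ for $m\neq n$. As $\dg a\leq\deg(X^j_n)$,
Lemma~\ref{lem:basic} gives $\dg g_n\vee\dg h_j\leq\deg(X^j_n\oplus g^*)$.
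By Lemma~\ref{lem:remove}, every common lower bound of $\dg g_n\vee\dg h_j$
and~$\dg c$ is below $\deg(X^j_n)$.
\end{proof}

\section{Isomorphisms between segments}\label{sec:rigid}

In this section, we prove Theorems~\ref{thm:localrigid} and~\ref{thm:rigid}.
Throughout, $\rho\colon\cS\to\cS'$ is an isomorphism between segments with
least elements $\dg a=\deg(A)$ and $\dg b=\deg(B)$. The constants $k$,
$\kappa$, $n_1$, $n_2$, $n_3$ below do not depend on~$\rho$ or on any of the
sets involved. When the right-hand sides are defined, we write
\[
\rho\str X=\rho(\dg a\vee\deg(X))\quad\text{and}\quad
\rho^{-1}\str Y=\rho^{-1}(\dg b\vee\deg(Y)).
\]
Then $\rho\str{X\oplus Y}=\rho\str X\vee\rho\str Y$, and
\begin{equation}\label{eq:adj}
Y\leq\rho\str X\iff\rho^{-1}\str Y\leq A\oplus X.
\end{equation}

\subsection{An arithmetical bound}

We first show that $\rho$ moves degrees by only a few jumps, relative to a
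fixed set. The strategy is that of Nerode and Shore~\cite{NS80b}: code a set
in the ordering on one side and decode it on the other.

\begin{lemma}\label{lem:transfer}
There is a number~$k$ with the following property. Suppose that
$A\leq_TC$, that $\tot(C^{(5)})\in\cS$, and that $V\in\rho(\tot(C^{(5)}))$.
If the sets~$X_n$ are uniformly computable in~$C$, then there are sets
$Y_n\in\rho\str{X_n}$ uniformly computable in $V^{(k)}$.
\end{lemma}

\begin{proof}
Let $(g_n)\leq_TC'$ be $1$-generic over~$C$, so that the degrees
$\dg g_n=\dg a\vee\deg(g_n)$ are distinct. The relation
\[
R=\{(\dg g_n,\dg g_{n+1},\dg a\vee\deg(X_n))\mid n\in\omega\}
\]
is presented by~$C'$, so $\varphi_3$ defines it in $[\dg a,\tot(C^{(5)})]$.
Hence $\varphi_3$ defines $\rho(R)$ in $[\dg b,\deg(V)]$. For a number~$k$
depending only on~$\varphi_3$, the oracle $V^{(k)}$ computes the list of
Lemma~\ref{lem:present} and the triples of indices which belong to $\rho(R)$.
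Given an index for $\rho(\dg g_n)$, it can search for a triple beginning with
this index, and so find indices for $\rho(\dg g_{n+1})$ and $\rho\str{X_n}$.
We start this recursion with a fixed index for $\rho(\dg g_0)$.
\end{proof}

Next we must code an arbitrary set~$X$ using only Ziegler reductions to~$X$
and a fixed oracle. We put independent sets into columns, as in Spector's
exact pair construction~\cite{Sp56}, and we make the same finite corrections
for all~$X$ at once.

\begin{lemma}\label{lem:columns}
For every~$Z$ there are uniformly $Z'$-computable sets~$G_n$ with the
following property. For every~$X$ there is a set~$L_X$ with
$\deg(L_X)\leq\deg(X)\vee\tot(Z'')$ such that $G_n\leq_ZL_X$ for $n\in X$,
and $G_n\nleq_eZ\oplus\overline Z\oplus L_X$ for $n\notin X$.
\end{lemma}

\begin{proof}
Write $\widehat Z=Z\oplus\overline Z$. Let the~$G_n$ be the graphs of the
members of a sequence which is $1$-generic over~$Z$ and computable in~$Z'$.
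We define a nondecreasing function $\ell\leq_TZ''$ and put
\[
L_X=\{\str{m,t}\mid t<\ell(m)\text{ or }(m\in X\text{ and }t\in G_m)\}.
\]
Then $L_X=h^{-1}(X\oplus\{0\})$ for some $h\leq_TZ''$, which gives the bound
on its degree. If $n\in X$, the $n$th column of~$L_X$ differs finitely
from~$G_n$, so $G_n\leq_ZL_X$.

Let $(\Phi_e)$ list the enumeration operators, and suppose that $\ell\restr s$
is defined. For $F\subseteq[0,s)$, let $L_{F,s}$ be the set whose columns
$m<s$ are those of~$L_F$ and whose other columns are all of~$\omega$. For
each $e,n<s$ and $F\subseteq[0,s)$, ask whether
$\Phi_e[\widehat Z\oplus L_{F,s}]\not\subseteq G_n$. If so, fix a finite
subset of~$L_{F,s}$ which already witnesses this. Choose $\ell(s)$ larger
than the earlier values of~$\ell$ and larger than every~$t$ such that some
$\str{m,t}$ lies in one of these finite sets. The questions are
$\Sigma^0_1(Z')$, so $\ell\leq_TZ''$.

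Suppose that $n\notin X$ and $G_n=\Phi_e[\widehat Z\oplus L_X]$. Take $s>e,n$
and $F=X\cap[0,s)$. Since $L_X\subseteq L_{F,s}$, we have
$G_n\subseteq\Phi_e[\widehat Z\oplus L_{F,s}]$. If this inclusion were
proper, the finite witness fixed above would be contained in~$L_X$, by the
choice of $\ell(s)$. This is impossible. So
$G_n\leq_e\widehat Z\oplus L_{F,s}\leq_e\widehat Z\oplus\bigoplus_{m\in F}G_m$,
which contradicts Fact~\ref{fact:gen}(3).
\end{proof}

\begin{lemma}\label{lem:bound}
Suppose that $A\leq_TZ$, that $\tot(Z^{(6)})\in\cS$, and that
$V\in\rho(\tot(Z^{(6)}))$. If $\rho(\deg(X))=\deg(Y)$, then
$X\leq_T(Y\oplus V^{(k)})'''$.
\end{lemma}

\begin{proof}
Take $G_n$ and~$L_X$ from Lemma~\ref{lem:columns}. Lemma~\ref{lem:transfer},
with $C=Z'$, gives sets $Y_n\in\rho\str{G_n}$ uniformly computable in
$V^{(k)}$. As $\dg a\vee\deg(L_X)\leq\deg(X)\vee\tot(Z^{(6)})$, the degree
$\rho\str{L_X}$ is defined and has a member $L\leq_TY\oplus V$. Since
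$A\leq_eZ\oplus\overline Z$,
\[
n\in X\iff G_n\leq_ZA\oplus L_X\iff Y_n\leq_ZL.
\]
So $X$ is $\Sigma^0_3(Y\oplus V^{(k)})$.
\end{proof}

\subsection{Good oracles}

\begin{defn}
A set~$C$ is \emph{$n$-good} for~$\rho$ if $A,B\leq_TC$, if
$\tot(C^{(n)})\in\cS\cap\cS'$, and if
\[
X\leq_T(Y\oplus C)'''\quad\text{and}\quad Y\leq_T(X\oplus C)'''
\qquad\text{whenever }\rho(\deg(X))=\deg(Y).
\]
\end{defn}

The definition is symmetric in $\rho$ and~$\rho^{-1}$, and it becomes
stronger as $n$ increases. If $C$ is $(m+n)$-good, then $C^{(m)}$ is
$n$-good. Put $\kappa=k+9$.

\begin{lemma}\label{lem:operators}
Let $C$ be $(m+5)$-good, and let $g\leq_TC^{(m)}$ be a point of a space.
\begin{enumerate}
\item If $X\leq_Tg\oplus C$, then $F(g)\in\rho\str X$ for some
$\Sigma^0_4(C)$ operator~$F$.
\item If the sets~$X_n$ are uniformly computable in $g\oplus C$, then there
are uniformly $\Sigma^0_\kappa(C)$ operators~$\Theta_n$ with
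$\Theta_n(g)\in\rho\str{X_n}$ for all~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(1), the members of $\rho\str X$ are computable in $(g\oplus C)'''$.
In~(2), the degree $\tot((g\oplus C)^{(5)})$ lies in~$\cS$, and the members
of its image are computable in $(g\oplus C)^{(8)}$. By
Lemma~\ref{lem:transfer}, there is a sequence of representatives of the
$\rho\str{X_n}$ computable in $(g\oplus C)^{(k+8)}$.
\end{proof}

The complexity of these operators does not depend on~$m$, so we can choose~$g$
generic enough for statements about them. However, they are only known to
describe~$\rho$ at the single point~$g$.

\begin{lemma}\label{lem:sensitive}
Let $C$ be $0$-good, and let $g$ be a point of $2^\omega$ or $\bZ^\omega$
which is $8$-generic over~$C$. Let $F$ be a $\Sigma^0_4(C)$ operator with
$F(g)\in\rho\str X$, where $g\leq_TX$. Then for every~$K_0$ there are variants
$g',g''$ of~$g$ which extend $g\restr K_0$, differ from each other at exactly
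one coordinate, and satisfy $F(g')\neq F(g'')$.
\end{lemma}

\begin{proof}
Otherwise, changing one coordinate at a time shows that $F$ is constant on
the variants of~$g$ extending $g\restr K_0$. Every condition extending
$g\restr K_0$ is part of such a variant. Hence $m\in F(g)$ iff some condition
extending $g\restr K_0$ forces $m$ into the value of~$F$. So $F(g)$ is
$\Sigma^0_4(C)$, and $g\leq_T(F(g)\oplus C)'''\leq_TC^{(7)}$. This
contradicts Fact~\ref{fact:gen}(1).
\end{proof}

\subsection{Three propositions}

The first proposition determines~$\rho$ on total sets. Step~1 of its proof
takes the place of a representation theorem. Steps 2 and~4 follow the method
of~\cite{OAI}.

\begin{prop}\label{prop:total}
There is a number $n_1\geq5$ such that, if $C$ is $n_1$-good and $T\leq_TC$
is total, then $\rho\str T=\dg b\vee\deg(T)$.
\end{prop}

\begin{proof}
Let $m=\kappa+10$ and $n_1=m+5$. Replacing~$T$ by $T\oplus\overline T$, we
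may assume that $T\equiv_m\overline T$.

We use three permutations of~$\bZ$. Let $\gamma_0$ be the identity, and let
$\gamma_1(z)=z+1$. Let $\gamma_2$ exchange $2n$ and $2n+1$ for each $n\in T$
and fix all other integers. For $j\in\bZ$ and $n\in\omega$,
\begin{equation}\label{eq:word}
\gamma_1^{\,j-2n}\gamma_2\gamma_1^{\,2n}(0)=j+\chi_T(n).
\end{equation}
For $y\in3^\omega$ and $x\in\bZ^\omega$, define $y\cdot x\in\bZ^\omega$ by
$(y\cdot x)(i)=\gamma_{y(i)}(x(i))$. Then
\begin{equation}\label{eq:equiv}
T\oplus y\oplus x\equiv_ZT\oplus y\oplus(y\cdot x),
\end{equation}
since the two sides are total and Turing equivalent.

View $3^\omega$ as a group under coordinatewise addition modulo~$3$, and let
$\Delta$ be its countable subgroup of finitely supported elements. Consider
the space of triples $(\bar y,\bar d,x)$, where
$\bar y=(y_n)\in(3^\omega)^\omega$, $\bar d=(d_n)\in\Delta^\omega$ and
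$x\in\bZ^\omega$. Each~$d_n$ counts as a single coordinate. Fix such a triple
which is $m$-generic over~$C$ and computable in $C^{(m)}$.

\subsubsection*{Step 1: An operator which is correct on all variants}
Apply Lemma~\ref{lem:operators}(2) to the point~$\bar y$ and, separately, to
the point $\bar y+\bar d=(y_n+d_n)_n$. Since $y_n+d_n\equiv_Zy_n$, we obtain
uniformly $\Sigma^0_\kappa(C)$ operators with
\[
\Theta_n(\bar y),\ \Theta'_n(\bar y+\bar d)\in\rho\str{T\oplus y_n}
\qquad\text{for all }n.
\]
The statement
\begin{equation}\label{eq:two}
\forall n\ \bigl(\Theta_n(\bar y)\equiv_Z\Theta'_n(\bar y+\bar d)\bigr)
\end{equation}
is $\Pi^0_{\kappa+4}(C)$. By stability, it holds of all variants of our
triple which extend a certain condition. Fix~$n^*$ such that this condition
mentions neither $y_{n^*}$ nor~$d_{n^*}$, and put $y=y_{n^*}$. For
$y'\in3^\omega$, let $H(y')$ be the value of~$\Theta_{n^*}$ on the
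sequence~$\bar y$ with $y_{n^*}$ replaced by~$y'$.

Let $d\in\Delta$. Replacing $y_{n^*}$ by $y+d$ and $d_{n^*}$ by $d_{n^*}-d$
gives a variant of the triple which extends the condition and has the same
sum $\bar y+\bar d$. By~\eqref{eq:two} for this variant,
$H(y+d)\equiv_Z\Theta'_{n^*}(\bar y+\bar d)$. Therefore
\begin{equation}\label{eq:invariant}
H(y')\in\rho\str{T\oplus y}\qquad\text{for every variant $y'$ of $y$.}
\end{equation}

\subsubsection*{Step 2: Moving one coordinate of $x$}
By Lemma~\ref{lem:operators}(1), there are $\Sigma^0_4(C)$ operators $F,F'$
with $F(x)\in\rho\str x$ and $F'(y\cdot x)\in\rho\str{y\cdot x}$.
By~\eqref{eq:equiv}, there are enumeration operators $\Phi,\Phi'$ with
\begin{equation}\label{eq:backforth}
F'(y\cdot x)=\Phi[H(y)\oplus F(x)],\qquad
F(x)=\Phi'[H(y)\oplus F'(y\cdot x)].
\end{equation}
This is a $\Pi^0_{\kappa+2}(C)$ statement about the triple. By stability,
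there is~$K_0$ such that~\eqref{eq:backforth} remains true when $y$ and~$x$
are replaced by any variants extending $y\restr K_0$ and $x\restr K_0$. Let
$\cV$ be the set of these variants of~$x$, and put $P=H(y)$.

Fix $K\geq K_0$ and $\gamma\in\{\gamma_1,\gamma_1^{-1},\gamma_2\}$. For
$v\in\cV$, let $v^{K,\gamma}\in\cV$ be the result of applying~$\gamma$ to the
$K$th coordinate of~$v$. Write $\gamma=\gamma_j^{-1}\gamma_i$ with $i,j<3$.
Let $y^i$ and~$y^j$ be~$y$ with its $K$th coordinate set to $i$ and~$j$,
respectively. Then $y^i\cdot v=y^j\cdot v^{K,\gamma}$. The first equation
of~\eqref{eq:backforth} at $(y^i,v)$ and the second at $(y^j,v^{K,\gamma})$
give
\[
F(v^{K,\gamma})=\Phi'\bigl[H(y^j)\oplus\Phi[H(y^i)\oplus F(v)]\bigr].
\]
By~\eqref{eq:invariant}, both $H(y^i)$ and $H(y^j)$ are enumeration reducible
to~$P$. So there is one enumeration operator $\Lambda_{K,\gamma}$ such that
\begin{equation}\label{eq:move}
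F(v^{K,\gamma})=\Lambda_{K,\gamma}[P\oplus F(v)]
\qquad\text{for all }v\in\cV.
\end{equation}
Every $v\in\cV$ is reached from~$x$ by finitely many such moves, so
$F(v)\leq_eP\oplus F(x)$.

\subsubsection*{Step 3: Enumerating $T$}
For $v\in\cV$, $K\geq K_0$ and $z\in\bZ$, let $W_z$ be the value of~$F$
on~$v$ with its $K$th coordinate set to~$z$. By Lemma~\ref{lem:sensitive}, we
can fix $v$ and~$K$ so that the~$W_z$ are not all equal. Fix $j$ and~$r$ such
that $r$ belongs to exactly one of $W_j$ and~$W_{j+1}$.

By~\eqref{eq:move}, $W_{\gamma(z)}=\Lambda_{K,\gamma}[P\oplus W_z]$ for
all~$z$. Composing these three operators along the word in~\eqref{eq:word},
we compute from~$n$ an enumeration operator which takes $P\oplus W_0$ to
$W_{j+\chi_T(n)}$. Hence
\[
\{n\mid r\in W_{j+\chi_T(n)}\}\leq_eP\oplus W_0\leq_eP\oplus F(x).
\]
The set on the left is $T$ or~$\overline T$. As $T\equiv_m\overline T$,
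Lemma~\ref{lem:basic}(1) gives $T\leq_ZP\oplus F(x)$. That is,
$T\leq\rho\str{T\oplus y\oplus x}$.

\subsubsection*{Step 4: Removing the generic point}
By~\eqref{eq:adj}, $\rho^{-1}\str T\leq A\oplus T\oplus y\oplus x$. The
members of $\rho^{-1}\str T$ are computable in $C'''$, and $(y,x)$ is
$1$-generic over~$C'''$. So Lemma~\ref{lem:remove} gives
$\rho^{-1}\str T\leq A\oplus T$, that is, $\dg b\vee\deg(T)\leq\rho\str T$.
The same argument for~$\rho^{-1}$ gives $\rho\str T\leq B\oplus T$.
\end{proof}

Next we recover an arbitrary set from its image, up to complementation. No
iteration is needed here, because generic functions are now known to be
fixed.

\begin{prop}\label{prop:either}
Let $n_2=n_1+8$. If $C$ is $n_2$-good and $X\leq_TC$, then
$X\leq\rho\str X$ or $\overline X\leq\rho\str X$.
\end{prop}

\begin{proof}
We may assume that $X\neq\emptyset,\omega$. Let $Y\in\rho\str X$, so that
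$Y\leq_TC'''$. Let $f\in\omega^\omega$ be $8$-generic over~$C$ and computable
in $C^{(8)}$. Then $g=\chi_X\circ f$ is $8$-generic over~$C$. By
Lemma~\ref{lem:operators}(1), there is a $\Sigma^0_4(C)$ operator~$F$
on~$2^\omega$ with $F(g)\in\rho\str{f^{-1}(X)}$. By Lemma~\ref{lem:basic}(2),
and Proposition~\ref{prop:total} for the oracle $C^{(8)}$,
\[
\rho\str{f^{-1}(X)}\leq\rho\str X\vee\rho\str f=\deg(Y\oplus f).
\]
So for some $\Phi$ and~$\Psi$,
\begin{equation}\label{eq:pullback}
F(\chi_X\circ f)=(\Phi,\Psi)[Y\oplus f].
\end{equation}
This statement about~$f$ is $\Pi^0_6(C)$. By stability, it holds for all
variants of~$f$ extending some $f\restr K_0$.

By Lemma~\ref{lem:sensitive}, there are variants $g^0,g^1$ of~$g$ extending
$g\restr K_0$ which differ at just one coordinate $K\geq K_0$, and a
number~$r$ which belongs to exactly one of $F(g^0)$ and $F(g^1)$. We name
them so that $g^i(K)=i$. As $\chi_X$ takes both values, there is a
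variant~$f'$ of~$f$ extending $f\restr K_0$ with $\chi_X\circ f'=g^0$. Let
$f_n$ be~$f'$ with its $K$th value set to~$n$. Then
$\chi_X\circ f_n=g^{\chi_X(n)}$, so the set
\[
X^*=\{n\mid r\in F(\chi_X\circ f_n)\}
\]
is $X$ or~$\overline X$. By~\eqref{eq:pullback} for~$f_n$,
\[
n\in X^*\iff r\in\Phi[Y\oplus f_n],\qquad
n\notin X^*\iff r\in\Psi[Y\oplus f_n].
\]
The finite parts of~$f_n$ can be enumerated from the graph of~$f$, uniformly
in~$n$, and the queries to~$Y$ are those of $\Phi$ and~$\Psi$. Hence
$X^*\leq_ZY\oplus f$. Since $f$ is $1$-generic over~$C'''$,
Lemma~\ref{lem:remove} gives $X^*\leq_ZY$.
\end{proof}

Finally, we show that the first alternative always holds. The reason is that
a Ziegler reduction can form the intersection of two sets but, in general,
not their union.

\begin{prop}\label{prop:all}
Let $n_3=n_2+4$. If $C$ is $n_3$-good and $X\leq_TC$, then
$\rho\str X=\dg b\vee\deg(X)$.
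\end{prop}

\begin{proof}
Again we may assume that $X\neq\emptyset,\omega$. Let $f\in\omega^\omega$ be
$4$-generic over~$C$ and computable in $C^{(4)}$. Write
$G=f^{-1}(X)=G_0\oplus G_1$ and $U=G_0\cup G_1$. Then $\chi_G$ is $4$-generic
over~$C$.

We claim that neither $U$ nor~$\overline U$ is Ziegler reducible to
$A\oplus G$. Either reduction would give a c.e.\ set~$\Psi$ of axioms with
\[
\overline{G_0\cup G_1}=\Psi[A\oplus G].
\]
This statement about~$G$ is $\Pi^0_2(C)$. By stability, for large~$n$ it
remains true however we change the bits $2n$ and $2n+1$ of~$G$. Set both bits
to~$0$. Then some axiom of~$\Psi$ for~$n$ applies. It makes at most one
negative query, so it still applies after a suitable one of the two bits is
changed to~$1$. But then $n$ belongs to the union, a contradiction.

The oracle $C^{(4)}$ is $n_2$-good for both $\rho$ and~$\rho^{-1}$, and it
computes $f$, $G$ and~$U$. Suppose that $\overline G\leq\rho\str G$. By
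Lemma~\ref{lem:basic}(3),
$\overline U=\overline{G_0}\cap\overline{G_1}\leq_Z\overline G$. So
$\rho^{-1}\str{\overline U}\leq A\oplus G$ by~\eqref{eq:adj}. Now
Proposition~\ref{prop:either} for~$\rho^{-1}$ shows that $U$
or~$\overline U$ is Ziegler reducible to $A\oplus G$, contrary to the claim.
Thus $\overline G\nleq\rho\str G$, and Proposition~\ref{prop:either}
for~$\rho$ gives $G\leq\rho\str G$.

Let $Y\in\rho\str X$. Since $f$ is onto, $X\oplus f\equiv_ZG\oplus f$. Using
Proposition~\ref{prop:total} for~$f$, we obtain
\[
X\leq G\oplus f\leq\rho\str G\vee\rho\str f=\rho\str X\vee\rho\str f
=\deg(Y\oplus f).
\]
As $X,Y\leq_TC'''$, Lemma~\ref{lem:remove} gives $X\leq\rho\str X$. By
symmetry, $X\leq\rho^{-1}\str X$, which means that $\rho\str X\leq B\oplus X$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:localrigid} and~\ref{thm:rigid}}

\begin{proof}[Proof of Theorem~\ref{thm:localrigid}]
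Let $N=k+n_3$. By hypothesis~(1), $A,B\leq_TZ$. By Lemma~\ref{lem:bound},
applied to $\rho$ and to~$\rho^{-1}$, and by hypotheses (2) and~(3), the
oracle $C^{(k)}$ is $n_3$-good. Proposition~\ref{prop:all} with $X=A$ gives
$\dg b=\rho(\dg a)=\dg b\vee\dg a$, so $\dg a\leq\dg b$. By symmetry,
$\dg a=\dg b$. For $\dg x\in\cS$ below $\tot(C)$, the same proposition now
gives $\rho(\dg x)=\dg a\vee\dg x=\dg x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Lemma~\ref{lem:bound} with $Z=A$. It shows that every set with degree
in $\cI(\geq\dg a)$ is arithmetical in a member of~$\cM_\cJ$. Hence
$\cI\subseteq\cJ$, and by symmetry $\cI=\cJ$.

Now let $\dg x\in\cI(\geq\dg a)$. Let $Z$ be the join of~$B$ with a member
of~$\dg x$, and let $\dg u=\tot(Z^{(6)})$. Choose $C\in\cM_\cI$ computing~$Z$
and members of $\rho(\dg u)$ and $\rho^{-1}(\dg u)$. Since $\cI$ is a jump
ideal, all hypotheses of Theorem~\ref{thm:localrigid} hold, and so
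$\rho(\dg x)=\dg x$. In particular, $\dg b=\rho(\dg a)=\dg a$.
\end{proof}

\end{document}
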